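\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title[The optimal diameter bound for the fastest mixing chain]
{The optimal diameter bound for the fastest mixing chain on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

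\begin{abstract}
We determine, for every $D$, how small the spectral gap of the fastest mixing
Markov chain can be on a vertex-transitive graph of diameter $D$. The infimum is
$1-\cos(\pi/2D)$. Likewise, the infimum of the Kazhdan constants of finite Cayley
graphs of diameter $D$ is $2\sin(\pi/4D)$. These values are approached on symmetric
groups, whereas graphs of bounded degree obey a strictly better asymptotic bound.
On compact homogeneous manifolds, we find the best constant when the diameter is
replaced by the root mean square distance.
\end{abstract}

\maketitle

\section{Introduction}

A finite connected graph $X=(V,E)$ with at least two vertices carries many Markov
chains that are reversible for the uniform distribution. Their transition matrices
are the symmetric stochastic matrices $P$ with $P(x,y)=0$ unless $x$ and $y$ are
equal or adjacent. The \dfn{spectral gap} $\gamma(P)$ is $1$ minus the second
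largest eigenvalue of $P$. Choosing $P$ to make the gap large is the fastest mixing
problem \cite{BDX}, which has been studied through convex duality
\cite{Roch,SBXD}, symmetry \cite{BDPX} and isoperimetry \cite{OZ}.\footnote{In
\cite{BDX} the objective also involves the smallest eigenvalue. We use only the
second largest.} Write
\[ \gamma^*(X)~:=~\max_P \gamma(P)\,. \]

When $X$ is vertex-transitive, $\gamma^*(X)$ is bounded below in terms of the
diameter alone. Our main result gives the best such bound for every value of the
diameter. Throughout, $\pi/2D$ means $\pi/(2D)$.

\begin{thm}\label{thm:main}
{\rm (Theorems \ref{thm:lower} and \ref{thm:construction})}\enspace
For every integer $D\ge1$,
\[ \inf_X \gamma^*(X)~=~1-\cos\frac{\pi}{2D}\,, \]
where $X$ ranges over the finite vertex-transitive graphs of diameter $D$.
The infimum is not attained. It is approached by Cayley graphs of symmetric groups.
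\end{thm}

The method of paths \cite{Babai,DS,DSC} gives $\gamma^*(X)\ge 1/D^2$. In the other
direction, the cycle of length $2D$ has $\gamma^*=1-\cos(\pi/D)\sim\pi^2/(2D^2)$,
and one might expect it to be asymptotically the slowest transitive graph of its
diameter. Theorem \ref{thm:main} shows that the truth is asymptotic to
$\pi^2/(8D^2)$, four times smaller. As far as we know, the infimum had not been
determined for any $D\ge2$.

The theorem has a formulation in terms of representations. Let $S$ be a symmetric
generating set of a nontrivial finite group $G$. The \dfn{Kazhdan constant}
$\kappa(G,S)$ is the infimum of $\max_{s\in S}\norm{sv-v}$ over all unit vectors $v$
in unitary representations of $G$ without nonzero invariant vectors \cite{BHV}.
The standard estimate in terms of the diameter of the Cayley graph is
$\kappa(G,S)\ge\sqrt2/D$.

\begin{coro}\label{coro:kazhdan}
For every $D\ge1$, the infimum of $\kappa(G,S)$ over finite Cayley graphs of
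diameter $D$ is $2\sin(\pi/4D)$.
\end{coro}

The graphs that we construct have large degree, and for large $D$ this cannot be
avoided. In the next statement, $k$ is at most the degree.

\begin{thm}\label{thm:intro-few}
{\rm (Theorem \ref{thm:few})}\enspace
Let $X$ be a finite vertex-transitive graph of diameter $D$ whose automorphism group
has $k$ orbits on directed edges. If $D\ge 8k$, then
\[ \gamma^*(X)~\ge~1-\cos\frac{\pi/2+10^{-6}k^{-2}}{D}\,. \]
\end{thm}

The closest earlier work concerns manifolds. Li \cite{Li} proved that a compact,
connected, homogeneous Riemannian manifold $M$ of diameter $D$ has first positive
Laplace eigenvalue $\lambda_1\ge\pi^2/(4D^2)$. Judge and Lyons \cite{JL} gave a short
proof by measuring angles in a spectral embedding, and sharpened the inequality by a
term that depends on volumes of balls. Under nonnegative Ricci curvature, in place
of homogeneity, the best constant is $\pi^2$ \cite{ZY}. Let $R$ denote the root mean
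square distance between two independent uniform points of $M$, so that $R<D$.

\begin{thm}\label{thm:intro-manifolds}
{\rm (Theorem \ref{thm:manifolds})}\enspace
Over all compact, connected, homogeneous Riemannian manifolds of positive dimension,
\[ \inf\lambda_1R^2~=~\frac{\pi^2}{4}
   \qquad\text{and}\qquad
   \inf\lambda_1D^2~\le~\frac{\pi^2}{2}\,. \]
\end{thm}

We do not determine the second infimum, nor the best constant for graphs of a given
degree.

Here is the idea of the proof of Theorem \ref{thm:main}. By duality,
$\gamma^*(X)=1-\cos\theta$, where $\theta$ is the least possible angular length of
the longest edge in an equivariant map from $X$ to a unit sphere with center of
mass $0$. Such a map sends some two vertices more than a right angle apart, so
$D\theta>\pi/2$. This is the argument of \cite{JL}, and it is the easy half.
For near equality, we need a finite orbit in which orthogonal points are joined,
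almost, by quarter great circles, although no two points are much more than a right
angle apart. The rearrangements of the vector $(j^{-1/2})_{j\le N}$, padded with
zeros, have this property. That vector is the embezzling state of van Dam and Hayden
\cite{vDH}. Their estimate joins rearrangements with disjoint supports. A diameter
bound must join \emph{all} pairs, and we achieve this by folding the quarter circles.

The paper is organized as follows. Section \ref{sec:dual} contains the duality, and
Section \ref{sec:lower} the lower bound. The nearly extremal graphs are built in
Section \ref{sec:construction}. Theorem \ref{thm:intro-few} is proved in Section
\ref{sec:few}, and Theorem \ref{thm:intro-manifolds} in Section \ref{sec:Li}.
Section \ref{sec:examples} compares the optimal bound with some familiar graphs.

\section{Markov chains and equivariant embeddings}\label{sec:dual}

Let $X=(V,E)$ be a connected graph with $n\ge2$ vertices, and let $\Gamma$ be a group
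of automorphisms of $X$ that is transitive on $V$.

\begin{defn}
A \dfn{balanced embedding} of $X$ is a map $F$ from $V$ to the unit sphere of a
Euclidean space such that $\sum_xF(x)=0$ and the kernel
$K(x,y):=\iprod{F(x),F(y)}$ is $\Gamma$-invariant. It need not be injective. We put
\[ \psi(x,y)~:=~\arccos K(x,y)\,,\qquad
   \theta(F)~:=~\max_{\{x,y\}\in E}\psi(x,y)\,. \]
\end{defn}

Since $K$ is invariant, each $g\in\Gamma$ induces an orthogonal transformation $U_g$
of the span of $F(V)$ with $U_gF(x)=F(gx)$. The triangle inequality on the sphere
gives
\begin{equation}\label{eq:lip}
 \psi(x,y)~\le~\theta(F)\dist(x,y)\,.
\end{equation}

The next lemma is the transitive case of a known duality between fastest mixing and
Euclidean embeddings; compare \cite{Roch,SBXD,BDPX}. We include the proof.

\begin{lem}\label{lem:dual}
We have $\gamma^*(X)=\min_F\bigl(1-\cos\theta(F)\bigr)$, where $F$ ranges over the
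balanced embeddings of $X$.
\end{lem}

\begin{proof}
The kernels of balanced embeddings are the $\Gamma$-invariant positive semidefinite
matrices with unit diagonal and zero row sums. They form a compact convex set
$\mathcal K$. Define
\[ B(P,K)~:=~\frac1n\sum_{x,y}P(x,y)\bigl(1-K(x,y)\bigr)
   ~=~\frac1{2n}\sum_{x,y}P(x,y)\norm{F(x)-F(y)}^2. \]
Apply the variational characterization of the gap to each coordinate of $F$ and sum.
This gives $\gamma(P)\le B(P,K)\le1-\cos\theta(F)$ for every admissible $P$ and every
$F$, which is one of the two inequalities.

Each $\Gamma$-orbit of edges is a regular spanning subgraph of $X$. Let $\mathcal P$
be the convex hull of the transition matrices of the simple random walks on these
subgraphs. Since $K$ is constant on each orbit,
\[ \max_{P\in\mathcal P}B(P,K)~=~1-\cos\theta(F)\,. \]
Now fix $P\in\mathcal P$, and let $\Pi$ be the orthogonal projection onto the space
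of functions $f$ with $\sum_xf(x)=0$ and $Pf=(1-\gamma(P))f$. It commutes with
$\Gamma$, so its diagonal is constant. Hence $K:=n\Pi/\tr\Pi$ lies in $\mathcal K$,
and $B(P,K)=\gamma(P)$. Thus $\min_{K\in\mathcal K}B(P,K)=\gamma(P)$. As $B$ is affine
in each variable, the minimax theorem gives
$\max_{P\in\mathcal P}\gamma(P)=\min_F(1-\cos\theta(F))$.
\end{proof}

\begin{remk}\label{remk:edge-transitive}
The proof shows that $\gamma^*(X)$ is attained in $\mathcal P$. In particular, if
$X$ is also edge-transitive, then $\gamma^*(X)$ is the gap of simple random walk.
\end{remk}

\begin{remk}\label{remk:kazhdan}
Let $X$ be the Cayley graph of $(G,S)$, with edges $\{g,gs\}$, and let $\Gamma=G$ act
on the left. A unit vector $v$ in a unitary representation without nonzero invariant
vectors gives the balanced embedding $g\mapsto gv$ into the real span of its orbit.
Conversely, a balanced embedding is the orbit of $F(1)$ under $g\mapsto U_g$, and this
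representation has no nonzero invariant vector because $\sum_gF(g)=0$. Therefore
\[ \kappa(G,S)^2~=~2\gamma^*(X)\,, \]
and Corollary \ref{coro:kazhdan} follows from Theorem \ref{thm:main}.
\end{remk}

\section{The lower bound}\label{sec:lower}

Define the root mean square distance $R$ of $X$ by
$R^2:=n^{-2}\sum_{x,y}\dist(x,y)^2$. Then $1/\sqrt2\le R<D$. The proof below follows
the angle argument in \cite[\S3]{JL}.

\begin{thm}\label{thm:lower}
If $X$ is a finite vertex-transitive graph of diameter $D\ge1$, then
\[ \gamma^*(X)~\ge~1-\cos\frac{\pi}{2R}~>~1-\cos\frac{\pi}{2D}\,. \]
\end{thm}

\begin{proof}
Let $F$ be a balanced embedding. The function $u\mapsto\cos\sqrt u$ is decreasing and
convex on $[0,\pi^2]$, because $(\sin t)/t$ is nonnegative and decreasing on
$(0,\pi]$. The average of $\cos\psi(x,y)$ over $V\times V$ is $0$. By Jensen's
inequality, the average of $\psi(x,y)^2$ is therefore at least $\pi^2/4$. By
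\eqref{eq:lip}, we obtain $\theta(F)R\ge\pi/2$. Now use Lemma \ref{lem:dual}.
\end{proof}

\section{Nearly extremal Cayley graphs}\label{sec:construction}

Fix $N\ge4$, and put $H:=\sum_{j=1}^N1/j$, so that $H>2$. The group $G:=\Sym(2N)$
acts on $\R^{2N}$ by permuting coordinates. Let $v$ be the unit vector with
\[ v_j~:=~\begin{cases}(jH)^{-1/2}&\text{if } j\le N,\\
                        0&\text{if } j>N.\end{cases} \]
Write $\eta:=\sqrt{2(\log2)/H}$, which tends to $0$ as $N\to\infty$. Our first lemma
and its proof are the two-term case of the estimate in \cite{vDH}.

\begin{lem}\label{lem:embezzle}
Let $u\in Gv$ have support disjoint from that of $v$, and let $0\le t\le\pi/2$. Then
$v\cos t+u\sin t$ lies within distance $\eta$ of the orbit $Gv$.
\end{lem}

\begin{proof}
Let $z=(z_1,\dots,z_{2N})$ be the decreasing rearrangement of $v\cos t+u\sin t$. It is
a unit vector with nonnegative entries. For $s>0$, the number of its entries that are
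at least $s$ is at most
\[ \frac{\cos^2t}{Hs^2}+\frac{\sin^2t}{Hs^2}~=~\frac1{Hs^2}\,. \]
Taking $s=z_j$ when $z_j>0$ shows that $z_j\le(jH)^{-1/2}$ for all $j\le 2N$. Hence
\[ \iprod{z,v}~\ge~\sum_{j\le N}z_j^2~=~1-\sum_{j=N+1}^{2N}z_j^2
   ~\ge~1-\frac{\log2}{H}\,, \]
and so $\norm{z-v}\le\eta$.
\end{proof}

The next lemma removes the assumption on supports.

\begin{lem}\label{lem:fold}
For each $w\in Gv$, there is a path $y\colon[0,\pi/2]\to\R^{2N}$ from $v$ to $w$ that
stays within distance $\eta$ of $Gv$ and satisfies
\begin{equation}\label{eq:chord}
 \norm{y(t)-y(t')}~\le~2\sin\frac{|t-t'|}{2}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $I$ be the set of coordinates where $v$ and $w$ are both positive, and $J$ the set
where both vanish. Each of the two supports has $N$ elements out of $2N$, so
$|I|=|J|$. Choose an involution $\tau\in G$ that exchanges $I$ with $J$ and fixes all
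other coordinates. Then $u:=\tau w$ has support disjoint from that of $v$.

Define $C\colon\R^{2N}\to\R^{2N}$ by
\[ C(z)_i~:=~\max(z_i,z_{\tau i})\,,\qquad
   C(z)_{\tau i}~:=~\min(z_i,z_{\tau i})\qquad(i\in I)\,, \]
leaving the other coordinates unchanged. This is the usual two-point rearrangement.
For each $z$, the vector $C(z)$ is a rearrangement of $z$, so it has the same norm
and the same distance to $Gv$. For real numbers $a,b,a',b'$, we have
\[ \max(a,b)\max(a',b')+\min(a,b)\min(a',b')~\ge~aa'+bb'. \]
Thus $\iprod{C(z),C(z')}\ge\iprod{z,z'}$, and $C$ is $1$-Lipschitz.

Since $v$ is nonnegative and vanishes on $J$, we have $C(v)=v$. For $i\in I$, we have
$u_i=0$ and $u_{\tau i}=w_i$, so $C(u)=w$. By Lemma \ref{lem:embezzle}, the path
$y(t):=C(v\cos t+u\sin t)$ has all the required properties.
\end{proof}

Given $D\ge1$, put
\[ \rho~:=~2\sin\frac{\pi}{4D}+2\eta\,,\qquad
   S~:=~\bigl\{s\in G\setminus\{1\}\;;\;\norm{sv-v}\le\rho\bigr\}\,. \]
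The set $S$ is symmetric. Let $X_N$ be the Cayley graph of $(G,S)$.

\begin{thm}\label{thm:construction}
The graph $X_N$ is connected, has diameter at most $D$, and satisfies
\begin{equation}\label{eq:upper}
 \gamma^*(X_N)~\le~\frac{\rho^2}{2(1-2/H)}\,.
\end{equation}
Its diameter equals $D$ for all large $N$, and
$\gamma^*(X_N)\to1-\cos(\pi/2D)$ as $N\to\infty$.
\end{thm}

\begin{proof}
Let $g\in G$, and take the path $y$ of Lemma \ref{lem:fold} from $v$ to $gv$. Put
$g_0:=1$ and $g_D:=g$. For $0<j<D$, choose $g_j\in G$ with
$\norm{g_jv-y(j\pi/2D)}\le\eta$. By \eqref{eq:chord},
\[ \norm{g_{j-1}^{-1}g_jv-v}~=~\norm{g_jv-g_{j-1}v}~\le~\rho
   \qquad(1\le j\le D)\,. \]
So $g$ is a product of $D$ elements of $S\cup\{1\}$.

Let $v_0$ be the orthogonal projection of $v$ onto the hyperplane of vectors with
coordinate sum $0$. Because $\sum_{j\le N}j^{-1/2}\le2\sqrt N$,
\[ \norm{v_0}^2~=~1-\frac1{2N}\Bigl(\sum_jv_j\Bigr)^2~\ge~1-\frac2H\,. \]
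The map $F(g):=gv_0/\norm{v_0}$ is a balanced embedding of $X_N$ for $\Gamma=G$.
Since $sv_0-v_0=sv-v$, we have
\[ 1-\cos\theta(F)~=~\max_{s\in S}\frac{\norm{sv-v}^2}{2\norm{v_0}^2}
   ~\le~\frac{\rho^2}{2(1-2/H)}\,. \]
Lemma \ref{lem:dual} now gives \eqref{eq:upper}.

As $N\to\infty$, the right-hand side of \eqref{eq:upper} tends to
$2\sin^2(\pi/4D)=1-\cos(\pi/2D)$. By Theorem \ref{thm:lower}, the diameter cannot be
smaller than $D$ once $N$ is large, and $\gamma^*(X_N)$ converges to that value.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remk}
By Theorem \ref{thm:lower}, we have $R\to D$ along every sequence of graphs that
approaches the infimum. In such graphs, therefore, almost all pairs of vertices are
at distance exactly $D$.
\end{remk}

\section{Graphs with few edge orbits}\label{sec:few}

Near equality in Theorem \ref{thm:lower} forces some path in $X$ to follow a great
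circle closely. If two well separated edges of this path lie in the same orbit, then
an automorphism nearly rotates that circle. Its powers carry a vertex too far around.
We now make this quantitative.

\begin{thm}\label{thm:few}
Let $X$ be a finite vertex-transitive graph of diameter $D$ whose automorphism group
has $k$ orbits on directed edges. If $D\ge8k$, then
\[ \gamma^*(X)~\ge~1-\cos\frac{\pi/2+10^{-6}k^{-2}}{D}\,. \]
\end{thm}

\begin{proof}
Let $\Gamma$ be the full automorphism group, let $F$ be a balanced embedding, and
write $\theta:=\theta(F)$ and $\varepsilon:=D\theta-\pi/2$. By Lemma \ref{lem:dual},
it suffices to derive a contradiction from $\varepsilon<10^{-6}k^{-2}$. Under this
assumption, $D\theta<1.6$.

The rows of $K$ sum to $0$ and its diagonal is positive. So there are $x,y$ with
$\beta:=\psi(x,y)>\pi/2$. By \eqref{eq:lip}, $\beta\le D\theta$; in particular,
$\varepsilon>0$. Put $\delta:=\beta/D$, so that $0\le\theta-\delta\le\varepsilon/D$.
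Choose vertices $x=x_0,x_1,\dots,x_D=y$ with consecutive ones equal or adjacent. Let
$L$ be the plane spanned by $F(x)$ and $F(y)$, and let $e_0,\dots,e_D$ be equally
spaced points on the shorter arc from $e_0=F(x)$ to $e_D=F(y)$. Write
\[ r_j~:=~F(x_j)-e_j\,,\qquad c~:=~\norm{e_{j+1}-e_j}~=~2\sin(\delta/2)\,. \]
Then $r_0=r_D=0$ and $1/D\le c\le1.6/D$.

We first bound $W:=\sum_{j=0}^{D-1}\norm{r_{j+1}-r_j}^2$. We have
$2e_j-e_{j-1}-e_{j+1}=c^2e_j$. Since $F(x_j)$ is a unit vector, we also have
$2\iprod{e_j,r_j}=-\norm{r_j}^2$. Summation by parts therefore gives
\[ W-c^2\sum_j\norm{r_j}^2
   ~=~\sum_{j=0}^{D-1}\bigl(\norm{F(x_{j+1})-F(x_j)}^2-c^2\bigr)
   ~\le~2D(\cos\delta-\cos\theta)~\le~2\theta\varepsilon\,. \]
The Cauchy--Schwarz inequality, applied on each side of $j$, shows that
$\norm{r_j}^2\le j(D-j)W/D$. Thus $c^2\sum_j\norm{r_j}^2\le c^2D^2W/6\le W/2$. It
follows that
\begin{equation}\label{eq:close}
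 W~\le~\frac{8\varepsilon}{D}\qquad\text{and}\qquad
 \max_j\norm{r_j}^2~\le~2\varepsilon\,.
\end{equation}

Call an index $j<D$ \emph{good} if $\norm{r_{j+1}-r_j}\le4c\sqrt\varepsilon$. By
\eqref{eq:close} and $c\ge1/D$, at least $D/2$ indices are good. If $j$ is good, then
$F(x_{j+1})\ne F(x_j)$, so $(x_j,x_{j+1})$ is a directed edge. At least $D/(2k)$ good
indices give edges in one orbit. Hence there are good indices $i<j$ with
$j-i\ge D/(4k)$, and an automorphism $g$ that maps $(x_i,x_{i+1})$ to $(x_j,x_{j+1})$.

Put $U:=U_g$ and $\alpha:=(j-i)\delta$. Then $\pi/(8k)\le\alpha<1.6$. Let $T$ be the
rotation of $L$ through the angle $\alpha$ that takes $e_i$ to $e_j$, and let
$f:=(e_{i+1}-e_i)/c$. We have
\begin{align*}
 \norm{(U-T)e_i}~&=~\norm{r_j-Ur_i}~\le~3\sqrt\varepsilon\,,\\
 \norm{(U-T)f}~&=~c^{-1}\norm{(r_{j+1}-r_j)-U(r_{i+1}-r_i)}~\le~8\sqrt\varepsilon\,.
\end{align*}
The unit vectors $e_i$ and $f$ span $L$, and $|\iprod{e_i,f}|=c/2\le0.1$. So every unit
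vector $z\in L$ has the form $ae_i+bf$ with $a^2+b^2\le1/0.9$, whence
$\norm{(U-T)z}\le10\sqrt\varepsilon$. Since $T$ preserves $L$ and $U$ is orthogonal,
telescoping yields
\[ \norm{U^me_0-T^me_0}~\le~10m\sqrt\varepsilon\qquad(m\ge1)\,. \]

Let $m$ be an integer nearest to $\pi/\alpha$. Then $m\le8k$ and $|m\alpha-\pi|<0.8$, so
$\norm{T^me_0-e_0}\ge2\cos0.4>1.8$. On the other hand, $U^me_0=F(g^mx)$, so
\eqref{eq:lip} gives $\norm{U^me_0-e_0}\le D\theta<1.6$. Thus
$80k\sqrt\varepsilon>0.2$, which contradicts $\varepsilon<10^{-6}k^{-2}$.
\end{proof}

\section{A comparison with the bound of Li}\label{sec:Li}

On a Riemannian manifold, the metric fixes the Laplacian, so there are no weights to
optimize. The eigenvalue is a sum of squared derivatives over an orthonormal frame,
while a geodesic uses only one direction at a time. To come close to Li's bound, one
direction must carry almost all of this sum. We arrange this by shrinking the fibers
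of a group over a symmetric space of rank one.

Let $M_0=G/K$ be either $\mathbb S^n=\mathrm{SO}(n+1)/\mathrm{SO}(n)$ with $n\ge2$, or
$\mathbb{CP}^n=\mathrm{SU}(n+1)/\mathrm{U}(n)$. Let $d:=\dim M_0$, and let $o$ be the
base point. In both cases, $K$ is connected and acts transitively on the unit sphere
of the tangent space at $o$.

\begin{prop}\label{prop:lift}
For each $\varepsilon>0$, there is a left-invariant metric on $G$ such that
\[ \lambda_1(G)~\le~(1+\varepsilon)\frac{\lambda_1(M_0)}{d}
   \qquad\text{and}\qquad
   \dist_G(1,g)~\le~\dist_{M_0}(o,go)+\varepsilon\quad(g\in G)\,. \]
\end{prop}

\begin{proof}
Let $Q$ be an $\Ad$-invariant inner product on the Lie algebra of $G$ that induces the
metric of $M_0$, and let $\mathfrak p$ be the orthogonal complement of the Lie algebra
$\mathfrak k$ of $K$. Choose a $Q$-orthonormal basis $Y_1,\dots,Y_d$ of $\mathfrak p$.
For $a,b>0$, consider the left-invariant metric that is the orthogonal sum of $a^2Q$
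on $\mathfrak k$, of $Q$ on $\R Y_1$, and of $b^2Q$ on the span of $Y_2,\dots,Y_d$.

Every $g\in G$ can be written as $k\exp(tY_1)k'$ with $k,k'\in K$ and
$t=\dist_{M_0}(o,go)$. Traversing the three factors in turn shows that
$\dist_G(1,g)\le t+2a\operatorname{diam}(K,Q)$. This proves the second inequality for
small $a$.

Lift a real $\lambda_1(M_0)$-eigenfunction to a right $K$-invariant function $f$ on $G$,
with unit norm for Haar measure. For $Y\in\mathfrak p$, regarded as a left-invariant
vector field, let $q(Y):=\int_G(Yf)^2$. Since $((\Ad_kY)f)(g)=(Yf)(gk)$ for $k\in K$,
the form $q$ is constant on the $Q$-unit sphere of $\mathfrak p$. Also
$\sum_iq(Y_i)=\lambda_1(M_0)$, so $q(Y_i)=\lambda_1(M_0)/d$ for each $i$. The function
$f$ has mean $0$ and is annihilated by $\mathfrak k$. Its Rayleigh quotient in the new
metric therefore gives
\[ \lambda_1(G)~\le~\Bigl(1+\frac{d-1}{b^2}\Bigr)\frac{\lambda_1(M_0)}{d}\,. \]
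Now take $b$ large.
\end{proof}

\begin{thm}\label{thm:manifolds}
Over all compact, connected, homogeneous Riemannian manifolds of positive dimension,
$\inf\lambda_1R^2=\pi^2/4$ and $\inf\lambda_1D^2\le\pi^2/2$.
\end{thm}

\begin{proof}
Let $M$ be such a manifold, and let $e(x,y)$ be the kernel of the orthogonal
projection onto its $\lambda_1$-eigenspace. Judge and Lyons \cite[\S3]{JL} show that
$\psi(x,y):=\arccos\bigl(e(x,y)/e(x,x)\bigr)$ satisfies
$\psi(x,y)\le\sqrt{\lambda_1}\dist(x,y)$. Since eigenfunctions for $\lambda_1$ have mean
$0$, so does $\cos\psi$. Jensen's inequality, used as in Theorem \ref{thm:lower}, gives
$\lambda_1R^2\ge\pi^2/4$.

The unit sphere $\mathbb S^n$ has $\lambda_1=d=n$. The cosine of the distance between
two random points of $\mathbb S^n$ has mean square $1/(n+1)$, so $R(\mathbb S^n)\to\pi/2$.
The metrics of Proposition \ref{prop:lift} on $\mathrm{SO}(n+1)$ satisfy
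\[ \lambda_1R^2~\le~(1+\varepsilon)\bigl(R(\mathbb S^n)+\varepsilon\bigr)^2, \]
because Haar measure projects to the uniform measure on the sphere. Letting
$\varepsilon\to0$ and $n\to\infty$ proves the first assertion.

The Fubini--Study metric of diameter $\pi/2$ on $\mathbb{CP}^n$ has $\lambda_1=4(n+1)$
and $d=2n$. The corresponding metrics on $\mathrm{SU}(n+1)$ satisfy
\[ \lambda_1D^2~\le~(1+\varepsilon)\,\frac{2(n+1)}{n}
   \Bigl(\frac\pi2+\varepsilon\Bigr)^2, \]
which proves the second assertion in the same way.
\end{proof}

\section{Examples}\label{sec:examples}

The cycles and Hamming graphs below are edge-transitive. By Remark
\ref{remk:edge-transitive}, their values of $\gamma^*$ can be read off from the
spectrum of simple random walk.

\begin{eg}[Cycles]
The cycle of length $2D$ has $\gamma^*=1-\cos(\pi/D)$. Its optimal embedding is the
regular polygon, for which \eqref{eq:lip} is an equality. It misses the bound of
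Theorem \ref{thm:main} because its farthest vertices are antipodal, where orthogonal
would suffice.
\end{eg}

\begin{eg}[Hamming graphs]
The Cartesian product of $D$ complete graphs on $q$ vertices has diameter $D$ and
\[ \gamma^*~=~\frac{q}{(q-1)D}\,. \]
Here $K(x,y)=1-\gamma^*\dist(x,y)$ is the kernel of an optimal embedding. As
$q\to\infty$, the farthest vertices become orthogonal. For $D=1$, this gives the infimum
in Theorem \ref{thm:main}. For $D\ge2$, it does not, because consecutive edges of a
shortest path meet at right angles instead of following a great circle.
\end{eg}

\begin{eg}[Diameter two]
For $D=2$, the square has $\gamma^*=1$, the pentagon has $\gamma^*=0.690\ldots$, and
the Hamming graphs approach $1/2$. The method of paths gives the lower bound $1/4$.
The true infimum is $1-1/\sqrt2=0.292\ldots$.
\end{eg}

\end{document}
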